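\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\good}{\mathrm{good}}
\newcommand{\bad}{\mathrm{bad}}

\title{Constant-Approximate Multi-Commodity Flow from Greedy Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haeupler, Hershkowitz, Li, Roeyskoe and Saranurak showed that concurrent and non-concurrent $k$-commodity flow with costs can be approximated within a constant factor in $(m+k)^{1+\eps}$ work and $(m+k)^{\eps}$ depth. Their proof relies on algorithms for length-constrained expander decomposition and on a constant-hop cut-matching game.

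We give a short, self-contained proof of this theorem. The main new ingredient is a routing algorithm built from a tree of greedy spanners, in which each spanner makes its edges by using up edges of its parent. Its analysis is a counting argument and involves no expansion. The resulting flow algorithm is deterministic and returns a flow oracle.
\end{abstract}

\section{Introduction}

In a multi-commodity flow problem, $k$ pairs of vertices compete for the capacity of an undirected graph with $n$ vertices and $m$ edges. In the \emph{concurrent} problem each pair has a demand, and the goal is to route the largest possible common multiple of the demands. In the \emph{non-concurrent} problem the goal is to maximize the total flow. In both, the edges may also have costs, with a budget on the total cost.

Fast algorithms face two obstacles. Writing a solution down commodity by commodity can take $\Omega(mk)$ space, and methods based on cuts lose the flow-cut gap of $\Theta(\log n)$ \cite{LR99}. Haeupler, Hershkowitz, Li, Roeyskoe and Saranurak \cite{HHLRS24} overcame both. They compute an implicit constant-approximate solution in $(m+k)^{1+\eps}$ work, for every constant $\eps>0$.

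Their proof is long, and it imports further machinery: the algorithmic length-constrained expander decomposition of \cite{HHT24}, the cut-matching game of \cite{HHG22}, and a sparse version of the length-constrained flow algorithm of \cite{HHS23}. Later work simplified the \emph{existence} proof for these decompositions \cite{BHHT25}, and extended the machinery to $(1+\eps)$-approximate parallel flow \cite{HJLSW25}. We know of no earlier proof of the theorem that avoids it.

\subsection{Our Results}

We prove the theorem from first principles. The only tools assumed are parallel sorting, prefix sums and the Bellman--Ford algorithm.

As in \cite{HHLRS24}, the input graph is connected and the input numbers are polynomially bounded integers. The output is a \emph{flow oracle}. This is a data structure that, given any set of commodities, returns their combined flow on each edge in each direction. Let $N=\max\{n+m+k,N_0\}$, where $N_0$, like $r_0$ below, is a large constant.

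\begin{theorem}[Constant-Approximate Concurrent/Non-Concurrent Flow]\label{thm:main}
Let $r$ be an integer with $r_0\le r\le\log^{1/6}N$. For concurrent and for non-concurrent multi-commodity flow with costs, a deterministic algorithm computes a flow oracle for a $2^{-O(r^3\log r)}$-approximate solution. The algorithm, and each query to the oracle, takes $N^{1+O(1/r)}$ work and $N^{O(1/r)}$ depth.
\end{theorem}

For $\eps\in(\log^{-1/2}N,1)$, take $r=\max\{r_0,\lceil\eps^{-1/4}\rceil\}$. This gives an $\Omega(2^{-1/\eps})$-approximation in $(m+k)^{1+O(\eps^{1/4})}$ work and $(m+k)^{O(\eps^{1/4})}$ depth, which is the main theorem of \cite[Theorems 1.1 and 10.5]{HHLRS24}. The proof also covers their common generalization of the two problems \cite[Theorem 10.2]{HHLRS24}. We do not reprove their stand-alone emulator theorems, since a weaker emulator is enough here.

\subsection{Our Techniques}

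\paragraph*{Step 1: Routing from Stocks of Paths.}
Suppose first that only paths with few edges matter. We split the pairs recursively into groups. Each group keeps a \emph{stock} of paths between its terminals, viewed as a graph. When two of its terminals are far apart in this graph, the group tries to join them by concatenating a few paths from its parent's stock. The parent then loses these paths.

Every stock is a parallel greedy spanner \cite{HHT23,BHHT25}, and so it is sparse. Hence few paths are ever made, and some round makes very few. In that round, being far apart propagates from the leaves to the input graph for almost every unrouted pair. Since no path is used twice, congestion does not build up from level to level.

The closest earlier work is Chuzhoy's distanced matching game and advanced path peeling \cite{Chu23}, which also add matchings between far-apart sets in a hierarchy of virtual graphs. Such hierarchies appear in expander routing as well \cite{GKS17,CS20,HHLRS24}. In those works the virtual graphs must be certified as expanders or as well-connected. Here the edges are consumed and replaced, and nothing needs to be certified.

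\paragraph*{Step 2: Emulators.}
For long paths we follow the plan of \cite{HHLRS24}: build a hierarchy of routers that shortcuts moderately long paths, and then stack such hierarchies. Step 1 makes the routers easy to obtain. We write down an explicit router on each cluster of a neighborhood cover and try to route its edges, much as \cite{Chu23} embeds a fixed expander. The sparsity of greedy spanners bounds the number of failed attempts, as it bounds unions of cuts in \cite{HHT24}. We never compute a witnessed decomposition, and the terminals need not be linked to the cut.

\paragraph*{Step 3: Boosting.}
The first two steps give flows of nearly optimal length and congestion $N^{O(1/r)}$. As in \cite{HHLRS24}, multiplicative weights in the style of \cite{GK07} remove the excess congestion.

\section{Overview}

Section~\ref{sec:prelim} fixes the parameters and proves three elementary lemmas. Section~\ref{sec:route} carries out Step 1. Section~\ref{sec:emu} uses it to build the emulator. Section~\ref{sec:flow} runs the routing algorithm on the emulator, boosts the result, and proves Theorem~\ref{thm:main}.

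\section{Preliminaries}\label{sec:prelim}

Graphs are undirected and may have parallel edges; loops are discarded. Capacities are written $u$, lengths $\ell$ or $y$, and costs $b$. For a function $x$ on edges and a walk $P$, let $x(P)$ be the sum of $x$ along $P$. A \emph{token} is an object placed at a vertex, and several tokens may share a vertex. Logarithms are binary. We work on a PRAM with unit-cost arithmetic.

\paragraph{Flows.}
A \emph{flow} $F$ is a collection of walks with nonnegative weights. Its \emph{value} $\val(F)$ is the total weight, and $F_i$ is the part that belongs to commodity $i$. The \emph{load} $F(e)$ is the weight on $e$, counted with multiplicity. The \emph{congestion} is $\max_eF(e)/u(e)$, and $F$ is \emph{feasible} if this is at most $1$. The \emph{length} of $F$ is the length of its longest walk. Its \emph{total length} is $\sum_eF(e)\ell(e)$, and its \emph{cost} is $\sum_eF(e)b(e)$. Deleting cycles increases none of these quantities, so in the analysis we may take any given flow to consist of simple paths.

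\paragraph{Parameters.}
Throughout,
\[
q=\lceil N^{1/r^2}\rceil,\qquad d=2r^2,\qquad L=q^r,\qquad \sigma=6d^3 .
\]
Thus $q^d\ge N^2$ and $L^r\ge N$. The constants hidden in $O(\cdot)$ and $\poly(\cdot)$ do not depend on $r$. We have $\log q\ge\log^{2/3}N$ and $q\le N^{2/r^2}$. So, by taking $r_0$ and $N_0$ large, we may assume that
\begin{equation}\label{eq:par}
2^{O(d\log d)}\log^{O(1)}N\le q\qquad\text{and}\qquad q^{O(r)}\le\sqrt N
\end{equation}
for each of the finitely many such expressions below. All inputs to our subroutines have size $Nq^{O(r)}$, which is less than $q^d$. We assume this in every statement.

\subsection{Parallel Greedy Graphs}

A sequence of matchings on a common vertex set is \emph{greedy} if the ends of each edge are not joined by a walk of fewer than $2d$ edges from earlier matchings. Such sequences were shown to be sparse in \cite{HHT23}. We count increasing walks as in \cite{BHHT25}.

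\begin{lemma}\label{lem:greedy}
A greedy sequence on $n<q^d$ vertices has at most $dqn$ edges.
\end{lemma}

\begin{proof}
The \emph{index} of an edge is the position of its matching. Edges at a common vertex have different indices. Let $E_0$ be the set of all edges. Obtain $E_{j+1}$ from $E_j$ by removing, for every vertex, its $q$ edges of highest index in $E_j$, or all its edges if it has fewer. It suffices to show that $E_d$ is empty.

Each end of an edge $e\in E_{j+1}$ has $q$ edges in $E_j$ of higher index than $e$. So an end of an edge in $E_d$ is the start of $q^d$ walks, each with $d$ edges of increasing index. Two of them end at the same vertex. Remove their longest common final segment. Their last edges are now distinct and share a vertex, so one of them has higher index than all the other remaining edges. These other edges join its ends by a walk of fewer than $2d$ edges, a contradiction.
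\end{proof}

\subsection{Neighborhood Covers}

A \emph{clustering} is a family of disjoint vertex sets, called clusters. Diameters are measured in the whole graph. The next proof is the clustering procedure of Rozho\v{n} and Ghaffari \cite{RG20}, run in base $q$.

\begin{lemma}\label{lem:cover}
Given a graph with $n$ vertices, $m$ edges and positive integer lengths, and $\rho\ge1$, one can compute at most $q^2$ clusterings such that every cluster has diameter at most $\sigma\rho$ and every ball of radius $\rho$ lies in some cluster. This takes $(n+m)\poly(q\rho)$ work and $\poly(q\rho)$ depth.
\end{lemma}

\begin{proof}
We give a procedure that takes a set of \emph{live} vertices and keeps a $1/(2^dq)$ fraction of them. It partitions the kept vertices into clusters that have diameter at most $4d^3\rho$ and are more than $2\rho$ apart. This suffices: $O(2^dq\log N)\le q^2$ runs, each on the vertices not yet kept, reach every vertex, and we then replace each cluster by its $\rho$-neighborhood.

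Name the vertices by strings of $d$ digits in base $q$. Start with singleton clusters, each named after its vertex, and let $\beta=q^{1/d}$. Phase $j=1,\dots,d$ consists of turns $a=0,\dots,q-1$. In turn $a$, the clusters whose $j$th digit is $a$ start out active, and we repeat the following step until none is active.
\begin{quote}
Each live vertex that is within $2\rho$ of an active cluster, and whose own cluster has a larger $j$th digit, applies to one such active cluster. An active cluster $S$ with more than $\beta|S|$ applicants absorbs them. Every other active cluster discards its applicants, which cease to be live, and becomes inactive.
\end{quote}
Since $\beta^{d^2}=q^d$, a cluster absorbs at most $d^2$ times per phase. So it stays within $2d^3\rho$ of the vertex it is named after. A cluster $S$ that becomes inactive discards at most $\beta|S|$ vertices and does not change for the rest of the phase. So each phase keeps a $1/(1+\beta)$ fraction of the live vertices, and $(1+\beta)^d\le2^dq$.

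We claim that after phase $j$, live vertices within $2\rho$ of each other have cluster names that agree in the first $j$ digits. By induction, in phase $j$ a vertex moves only between clusters that agree in the first $j-1$ digits. Moreover, when $S$ becomes inactive, every vertex within $2\rho$ of $S$ with a larger $j$th digit has just been absorbed or discarded, and no move increases a vertex's $j$th digit. This proves the claim, and the case $j=d$ gives the separation. Each step is one Bellman--Ford search to distance $2\rho$.
\end{proof}

\subsection{Path Packing}

A \emph{bundle} is a set of parallel edges of equal length, given by its multiplicity. The next lemma combines Dinic's blocking flows \cite{Din70} with the parallel depth-first search of \cite{GPV93}. The doubling of offers resembles congestion balancing \cite{BPS20}.

\begin{lemma}\label{lem:pack}
Let a graph be given by bundles with positive integer lengths, and let $X,Y$ be disjoint sets of tokens. Let $\mu$ be the total number of vertices, bundles and tokens. For $h,\Gamma\ge1$, one can compute edge-disjoint paths of length at most $h$ such that:
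\begin{enumerate}
\item Each path starts at its own token of $X$. All but at most $\mu/\Gamma$ paths are \emph{complete}, that is, they end at their own token of $Y$.
\item Once the edges of the paths are deleted, the unused tokens of $X$ are at distance more than $h$ from the unused tokens of $Y$.
\end{enumerate}
This takes $\mu\poly(h\Gamma\log\mu)$ work and $\poly(h\Gamma\log\mu)$ depth.
\end{lemma}

\begin{proof}
We work in phases, deleting the edges of the paths found in each. A phase first computes the distance $\delta(v)$ of each vertex from the unused tokens of $X$, up to $h$. Let $\lambda$ be the least distance of an unused token of $Y$. If $\lambda>h$, we stop. Otherwise, a bundle that has lost $c$ edges so far \emph{offers} $c+1$ of its edges, or all of them if fewer remain. The \emph{exits} of $v$ are the unused tokens of $Y$ at $v$, and the offered edges $vw$ with $\delta(v)+\ell(vw)=\delta(w)\le\lambda$.

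Every unused token of $X$ now starts a search. In one step, the searches standing at $v$ take distinct exits of $v$ that have not yet been taken in this phase, as long as such exits remain. A search that takes an edge advances along it, and one that takes a token finishes. A search that gets no exit retreats along the last edge of its path, or gives up if its path is empty. After $Z$ steps we keep the paths of all searches that have not given up.

At most $(h+1)\mu$ edges are offered, and each accounts for at most one advance and one retreat. So there are at most $(2h+3)\mu$ moves in all. A search that is still running has moved in every step. Hence the phase keeps at most $(2h+3)\mu/Z$ incomplete paths.

Let $P$ be a path of length $\lambda$, present at the start of the phase, between tokens of $X$ and $Y$ that remain unused after it. We claim that some bundle on $P$ had all its offered edges kept. Suppose not, and call a vertex \emph{exhausted} if all its exits were taken. The first vertex of $P$ is exhausted, since its token gave up. If a vertex of $P$ is exhausted, then an edge of the next bundle was taken but not kept. A search retreated along that edge, so the next vertex is exhausted too. Thus the last vertex is exhausted, and its token was used, a contradiction.

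When all offered edges of a bundle are kept, either the bundle empties or its value $c+1$ doubles. The latter happens at most $\log(\mu+1)$ times. Now $\lambda$ never decreases, and the claim applies to a shortest path of one phase in every earlier phase with the same $\lambda$. So there are at most $h\log(\mu+1)$ such earlier phases, and at most $\Phi=(h+1)(h\log(\mu+1)+1)$ phases in total. Take $Z=\lceil(2h+3)\Phi\Gamma\rceil$. Each step is implemented by sorting.
\end{proof}

\section{Routing Many Pairs on Short Paths}\label{sec:route}

In this section we show that almost every pair can be either routed or separated by a cheap increase in lengths. The statement is similar to the weak cutmatch of \cite[Section 8.1]{HHLRS24}. Let
\[
t=2d\sigma\qquad\text{and}\qquad s=t^d=2^{O(d\log d)}.
\]

\begin{theorem}[Routing]\label{thm:route}
Let $G$ have positive integer lengths $\ell$ and real capacities $u$. Let a list of vertex pairs, called \emph{requests}, be given, and let $M$ bound the numbers of vertices, edges and requests. For $h,\Lambda\ge1$, one can compute integer lengths $y\ge\ell$ and label each request \emph{routed}, \emph{separated} or \emph{lost}, such that:
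\begin{enumerate}
\item Each routed request gets an explicit walk of $\ell$-length at most $sh$. Together these walks traverse each edge $e$ at most $(1+\log h)\,u(e)$ times.
\item The ends of each separated request are at $y$-distance more than $h$, and
\[
\sum_eu(e)\,(y(e)-\ell(e))\le q^2hM .
\]
\item At most $M/\Lambda$ requests are lost.
\end{enumerate}
This takes $M\poly(qh\Lambda)$ work and $\poly(qh\Lambda)$ depth.
\end{theorem}

It will be important that $h$ affects the congestion only through $\log h$.

\subsection{Construction}

We first show how to split all far-apart pairs of a graph with a few pairs of sets.

\begin{lemma}\label{lem:split}
For a graph $H$ with unit lengths, one can compute at most $q^3$ pairs $(X,Y)$ of vertex sets with $\dist_H(X,Y)>2d$, such that whenever $\dist_H(v,w)>t$, one of the pairs has $v\in X$ and $w\in Y$. This takes $\poly(q)$ work per vertex and edge, and $\poly(q)$ depth.
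\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cover} with $\rho=2d$, and number the clusters of each clustering in binary. For each clustering, bit position and bit value, let $Y$ be the set of vertices outside the clusters with that value in that position. Let $X$ be the set of vertices at distance more than $2d$ from $Y$.

Given $v$ and $w$, take a cluster $S$ that contains the ball of radius $2d$ around $v$. Then $w\notin S$, since $S$ has diameter at most $t$. Choose a bit in which $S$ differs from the cluster of $w$ in the same clustering, or any bit if $w$ has no cluster. The pair given by the value of $S$ in this bit has $v\in X$ and $w\in Y$.
\end{proof}

\begin{algorithm}[ht]
\caption{$\textsc{Route}(G,\text{requests},h,\Lambda)$}\label{alg:route}
\begin{enumerate}
\item Build $G^*$ on the vertices of $G$. For each edge $e$ and each $j\ge0$ with $2^j\ell(e)\le h$, it has a bundle $(e,j)$ of $\lfloor u(e)\rfloor$ edges of length $2^j\ell(e)$.
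\item Give each request two tokens of its own, its \emph{terminals}, placed at its ends. Make the requests the leaves of a rooted tree, all at depth $d$, in which each node has at most $q$ children.
\item Give each node $g$ a \emph{stock} $H_g$. This is a unit-length graph, initially without edges, whose vertices are the terminals below $g$. The \emph{source} of the root is $G^*$, with length bound $h$. The source of any other node is its parent's stock, with length bound $t$.
\item Run $\lceil q^2\Lambda\rceil$ rounds. In a round, the nodes take turns in order of decreasing depth. Siblings go one after another, and nodes with different parents go in parallel. The turn of $g$ is as follows.
\begin{enumerate}
\item Apply Lemma~\ref{lem:split} to the current $H_g$.
\item For each pair $(X,Y)$ in sequence, drop the terminals already used in this turn and apply Lemma~\ref{lem:pack} in the source of $g$. Delete the edges of the resulting paths from the source.
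\item For each complete path, add an edge between its two terminals to $H_g$.
\end{enumerate}
\item Let $y(e)=2^j\ell(e)$ for the least $j\ge0$ such that bundle $(e,j)$ is nonempty or $2^j\ell(e)>h$.
\item Fix a round that produced the fewest paths. A request is routed if the stock of its leaf has an edge. Otherwise it is lost if some node used one of its terminals in the fixed round, and separated if not.
\end{enumerate}
\end{algorithm}

The procedure is Algorithm~\ref{alg:route}. The parameter $\Gamma$ of Lemma~\ref{lem:pack} is chosen in the next proof.

\subsection{Analysis of the Algorithm}

\begin{lemma}\label{lem:few}
For a suitable $\Gamma=\poly(qh\Lambda)$, the algorithm produces at most $q^2M/2$ paths in total.
\end{lemma}

\begin{proof}
Consider the edges of a stock $H_g$ at any moment, grouped by the round of their creation. Each group is a matching. When an edge was created, its ends were more than $2d$ apart in a graph that contained all the older edges that are still present. So the groups form a greedy sequence. There are at most $2M$ terminals, so by Lemma~\ref{lem:greedy} the stocks at any one depth hold at most $2dqM$ edges at any time.

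It follows that the sizes $\mu$ of all calls to Lemma~\ref{lem:pack} add up to $M\poly(qh\Lambda)$. Choose $\Gamma$ so that there are at most $M$ incomplete paths in the whole run.

Let $p_i$ be the number of paths produced by the nodes at depth $i$, with $p_{d+1}=0$. A complete path becomes a stock edge. That edge either survives to the end, or is deleted as one of the at most $t$ edges of a path produced at depth $i+1$. Hence
\[
p_i\le M+2dqM+t\,p_{i+1}.
\]
This gives $p_i\le6dt^dqM$ for all $i$, and so $\sum_ip_i\le q^2M/2$ by \eqref{eq:par}.
\end{proof}

\begin{lemma}\label{lem:far}
The ends of a separated request are at $y$-distance more than $h$.
\end{lemma}

\begin{proof}
Let $v,w$ be its terminals, and consider the round fixed in the last step. We show that $\dist_{H_g}(v,w)>t$ at the start of the turn of each node $g$ on the way from their leaf to the root. This holds at the leaf, whose stock never has an edge.

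Suppose it holds at $g$. Then some pair of this turn has $v\in X$ and $w\in Y$. Neither terminal is used in the turn. So, by Lemma~\ref{lem:pack}, their distance in the source of $g$ afterwards exceeds the length bound. If $g$ has a parent, the parent's stock only loses edges until its own turn begins, so the statement holds at the parent.

At the root, we conclude that $v$ and $w$ are more than $h$ apart in $G^*$, and they remain so. Finally, any path of $y$-length at most $h$ in $G$ is present in the final $G^*$ with the same length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:route}]
A stock edge at depth $i$ unfolds into a walk in $G$ of length at most $t^ih$, which we store. Each edge of $G^*$ or of a stock enters at most one path. So the walks of the leaves use each edge of $G^*$ at most once in total. This proves the first property.

The edges in the emptied bundles $(e,j)$ with $2^j\ell(e)<y(e)$ have total length $\lfloor u(e)\rfloor(y(e)-\ell(e))$. All of them lie on paths produced by the root. Also $y(e)-\ell(e)\le2h$. Therefore
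\[
\sum_eu(e)(y(e)-\ell(e))\le h\cdot q^2M/2+2hM\le q^2hM .
\]
With Lemma~\ref{lem:far}, this proves the second property.

By Lemma~\ref{lem:few}, the fixed round produces at most $M/(2\Lambda)$ paths. Each uses at most two terminals, which proves the third property. The work and depth follow from Lemmas~\ref{lem:pack} and~\ref{lem:split} and the bound on the stocks.
\end{proof}

\section{Low-Step Emulators}\label{sec:emu}

Theorem~\ref{thm:route} is fast only when $h$ is small. In this section we reduce an arbitrary length bound to one that is at most $L$. The hierarchy in Section~\ref{sec:short} and the stacking in Section~\ref{sec:boot} are adapted from \cite[Sections 4 and 5]{HHLRS24}.

\begin{theorem}[Emulator]\label{thm:emu}
Let $G$ have at most $N$ vertices and edges, real lengths $\ell\ge0$ and real capacities $u>0$, and let $h,\phi>0$. One can compute a number $h'\in[1,L]$ and a capacitated graph $G'$ on the same vertices, with $Nq^{O(r)}$ edges and positive integer lengths, such that:
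\begin{enumerate}
\item \textup{(Forward mapping.)} Let $F$ be a feasible flow in $G$ of value at most $\phi$ and length at most $h$. After removing value at most $\phi/20$ from $F$, its demand can be routed by a feasible flow in $G'$ of length at most $h'$.
\item \textup{(Backward mapping.)} Each edge of $G'$ stands for a walk in $G$ with the same ends. A flow in $G'$ of congestion $\kappa$ and length $ch'$ thereby becomes a flow in $G$ of congestion at most $q^{O(r)}\kappa$ and length at most $2^{O(r^3\log r)}ch$.
\end{enumerate}
The construction takes $Nq^{O(r)}$ work and $q^{O(r)}$ depth. So does translating the flow on the directed edges of $G'$ into the flow on the directed edges of $G$.
\end{theorem}

In the next two subsections, $G$ has positive integer lengths $\ell$, and $m$ bounds its numbers of vertices and edges. A \emph{shortcut} is a new edge with a capacity and an explicit walk in $G$ between its ends. The \emph{congestion} of a set of shortcuts is that of the flow which sends each shortcut's capacity along its walk. Let $s'=4d\sigma s=2^{O(d\log d)}$.

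\subsection{Embedding Routers}

\begin{lemma}\label{lem:router}
Given at most $2m$ tokens and $\theta>0$, one can compute lengths $y\ge\ell$, a partition of the tokens into \emph{good} and \emph{bad} ones, and at most $q^4m$ shortcuts of capacity $2\theta$, such that:
\begin{enumerate}
\item At most $m/(2q)$ tokens are bad, and $\sum_eu(e)(y(e)-\ell(e))\le\theta Lm/(2q)$.
\item The shortcuts have congestion $q^{O(1)}$, and their walks have length at most $s'L$.
\item Consider any demand between pairs of good tokens at $y$-distance at most $2L$, in which each token takes part in at most $\theta$ units. It can be routed feasibly on the shortcuts by walks of at most $2d$ edges.
\end{enumerate}
This takes $mq^{O(r)}$ work and $q^{O(r)}$ depth.
\end{lemma}

\begin{proof}
Start with $y=\ell$ and make repeated \emph{attempts}. An attempt applies Lemma~\ref{lem:cover} with lengths $y$ and radius $2L$. In each cluster, number its $z$ tokens by the integers modulo $z$. Form a \emph{test pair} $(v,v+aq^j)$ for every token $v$ and all $1\le a<q$ and $0\le j<d$ with $aq^j<z$. A token lies in at most $q^2\cdot2qd\le q^4$ test pairs. Apply Theorem~\ref{thm:route} to all test pairs, with lengths $y$, capacities $q^{16}u/\theta$, and
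\[
M=q^4m,\qquad h=4d\sigma L,\qquad \Lambda=q^6 .
\]
If more than $m/q^2$ test pairs are separated, the attempt \emph{fails}. We then replace $y$ by the returned lengths and try again. Otherwise we stop, and the routed test pairs of this last attempt become the shortcuts. The second property is immediate.

\paragraph{Number of attempts.}
The separated pairs of a failed attempt contain a matching on the tokens with at least $m/(2q^6)$ edges. After that attempt, the ends of each such edge are at $y$-distance more than $h$. The ends of a test pair of any later attempt are at distance at most $2\sigma L=h/(2d)$ in these same lengths, because lengths only grow. So the matchings, in reverse order, form a greedy sequence. By Lemma~\ref{lem:greedy}, at most $4dq^7\le q^8$ attempts fail. This gives the work and depth, and also
\[
\sum_eu(e)(y(e)-\ell(e))\le q^8\cdot\frac{\theta}{q^{16}}\cdot q^2hM=\frac{4d\sigma}{q^2}\,\theta Lm\le\frac{\theta Lm}{2q}.
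\]

\paragraph{Bad tokens.}
Fix a cluster of the last attempt, with $z$ tokens. The \emph{route} from $v$ to $w$ writes $(w-v)\bmod z$ in base $q$ and adds its nonzero terms $aq^j$ to $v$ in order of increasing $j$. It consists of at most $d$ test pairs. A test pair lies on at most $z$ routes, since the value of $w-v$ then determines $v$.

A route is \emph{broken} if one of its test pairs is not routed. A token is bad if, in some cluster, more than $z/4$ of the routes that start at it are broken. A cluster with $f$ unrouted test pairs thus makes at most $4f$ tokens bad. At most $2m/q^2$ test pairs are separated or lost, so at most $8m/q^2\le m/(2q)$ tokens are bad.

\paragraph{Routing.}
We use a random intermediate token, as in \cite{VB81}. Two good tokens at $y$-distance at most $2L$ share a cluster. For at least $z/2$ tokens $w$ of that cluster, both of their routes to $w$ are unbroken. Spread their demand evenly over these $w$. Each route then carries at most $2\theta/z$, so each shortcut carries at most $2\theta$.
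\end{proof}

\subsection{Shortcutting Paths of Length $L$}\label{sec:short}

\begin{lemma}\label{lem:short}
Let $U=\sum_eu(e)$. One can compute a set $H$ of shortcuts and a function $x\ge0$ on the edges of $G$, with $\sum_eu(e)x(e)\le2U/q^d$, such that:
\begin{enumerate}
\item $H$ has $q^{O(1)}m$ edges, total capacity $q^{O(1)}U$ and congestion $q^{O(1)}$. Its walks have length at most $s'L$.
\item Let $F$ be a feasible flow on simple paths $Q$ with $\ell(Q)\le L$ and $x(Q)\le1$. Each $Q$ can be replaced by a distribution over walks with the same ends and at most $T=2^{O(d)}$ edges, so that the resulting flow respects the capacities of $H$. These walks use only shortcuts and edges of $Q$, the latter at most once each.
\end{enumerate}
This takes $mq^{O(r)}$ work and $q^{O(r)}$ depth.
\end{lemma}

\begin{proof}
Let $\theta_i=U/(mq^i)$. At stage $i$, each edge $e$ owns $a_i(e)$ tokens, placed at one fixed end of $e$. Put $x_i(e)=\theta_ia_i(e)/u(e)$. We start with $a_0(e)=\lceil u(e)/\theta_0\rceil$, so there are at most $2m$ tokens and $x_0\ge1$.

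For $i=0,\dots,d-1$, apply Lemma~\ref{lem:router} to the tokens of stage $i$, with $\theta=\theta_i$ and the original lengths $\ell$. Add the shortcuts to $H$, and let $y_i$ be the lengths returned. Write $x_i=x_i^\good+x_i^\bad$ according to the two kinds of tokens. Let $a_{i+1}(e)$ be the least integer for which
\begin{equation}\label{eq:next}
x_{i+1}(e)\ge x_i^\bad(e)+\frac{y_i(e)-\ell(e)}{L}.
\end{equation}
The first property of Lemma~\ref{lem:router} gives $\sum_ea_{i+1}(e)\le m+q\cdot(m/q)=2m$, as the next stage requires. Finally set $x=x_d$, so that $\sum_eu(e)x(e)\le2m\theta_d=2U/q^d$. It remains to prove the second property.

\paragraph{Forward mapping.}
Call a path $Q$ \emph{$i$-light} if $\ell(Q)\le L$ and $x_i(Q)\le1$. We will use the following observation. If $\ell(Q)\le L$ and $x_i(Q)\le c$ for an integer $c\ge1$, then $Q$ splits into at most $c$ paths that are $i$-light and at most $c-1$ single edges. Indeed, removing the longest $i$-light prefix together with the next edge lowers $x_i(Q)$ by more than $1$.

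By induction on $i$, we define a random replacement with at most $T_i$ edges for each $i$-light path. A $0$-light path has at most one edge and is kept, so $T_0=1$. Now let $Q$ be $(i+1)$-light. By \eqref{eq:next}, we have $x_i^\bad(Q)\le1$ and $y_i(Q)\le2L$.

If $x_i^\good(Q)\le2$, then $x_i(Q)\le3$. We split $Q$ by the observation and replace its $i$-light parts recursively.

Otherwise, lay out the good stage-$i$ tokens of the edges of $Q$ along a line, in the order of $Q$. A token of $e$ gets an interval of length $\theta_i/u(e)$, so the line has length $x_i^\good(Q)>2$. Choose a uniform point in the first unit of the line and another in the last unit. They select tokens of edges $e$ and $e'$, where $e'$ does not come before $e$.

The part of $Q$ before $e$ has $x_i$-value at most $2$, and so does the part after $e'$. We split both by the observation and recurse. If $e=e'$, we keep this edge. If not, we \emph{jump} from the first token to the second, keeping $e$ and $e'$ as needed to connect. Once each jump is replaced by at most $2d$ shortcuts, the walk has at most $T_{i+1}=4T_i+2d+4$ edges. Thus $T=T_d=2^{O(d)}$.

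\paragraph{Congestion.}
Apply this replacement to every path of $F$, and fix a stage $i$. For a given path, the subpaths treated as $(i+1)$-light are edge-disjoint, so at most one of them contains a given edge $e$. In that subpath, a given token of $e$ is selected with probability at most $\theta_i/u(e)$. Since $F(e)\le u(e)$, the token takes part in jumps of total value at most $\theta_i$. Each jump joins good tokens at $y_i$-distance at most $2L$. By the third property of Lemma~\ref{lem:router}, the shortcuts of stage $i$ can carry all these jumps feasibly.
\end{proof}

\subsection{Bootstrapping: Proof of Theorem~\ref{thm:emu}}\label{sec:boot}

\paragraph{Construction.}
Let $G_0$ be $G$ with capacities $\min\{u(e),\phi\}$ and lengths $\ell_0(e)=\lfloor n\ell(e)/h\rfloor+1$. Let $h_0=2n$. While $h_j>L$, apply Lemma~\ref{lem:short} to $G_j$. Let $G_{j+1}$ consist of the shortcuts, with length $1$, and the edges of $G_j$, with their old capacities and lengths $\ell_{j+1}=\lceil\ell_j/L\rceil$. Set $h_{j+1}=4Th_j/L$. The last graph and the last bound are $G'$ and $h'$.

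Since $L/(4T)\ge\sqrt L$ and $h_0\le2L^r$, there are at most $2r$ steps. Every $G_j$ therefore has $Nq^{O(r)}$ edges and total capacity $U_j\le\phi Nq^{O(r)}$.

\paragraph{Forward mapping.}
The given flow, taken on simple paths, is feasible in $G_0$ and has length at most $h_0$. Consider a feasible flow on simple paths in $G_j$, of length at most $h_j$. Remove its paths $P$ with $x(P)>1$. By \eqref{eq:par}, their value is at most $2U_j/q^d\le\phi/(40r)$.

From each remaining path, repeatedly remove the longest prefix of length at most $L$ together with the next edge. This splits the path into at most $h_j/L+1$ pieces of length at most $L$, and at most $h_j/L$ single edges. The pieces of all paths form a feasible flow, which we replace using Lemma~\ref{lem:short}. In $G_{j+1}$, each piece now has length at most $T$, and the single edges of a path have total length at most $2h_j/L$. We obtain a feasible flow of length at most $(2T+2)h_j/L\le h_{j+1}$. Over all steps we remove value at most $\phi/20$.

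\paragraph{Backward mapping.}
An edge $e$ of $G_{j+1}$ stands for a stored walk in $G_j$ of length at most $s'L\,\ell_{j+1}(e)$. So going back one step turns length $ch_{j+1}$ into length at most $4Ts'ch_j$, and multiplies the congestion by $q^{O(1)}$. Length $ch_0$ in $G_0$ is length at most $2ch$ in $G$. Since $(4Ts')^{2r}=2^{O(r^3\log r)}$, the stated bounds follow.

To translate edge flows, go back one step at a time, adding the flow of each directed edge to the edges of its stored walk. The stored walks have $Nq^{O(r)}$ edges in total. \qed

\section{Constant-Approximate Multi-Commodity Flow}\label{sec:flow}

Following \cite{HHLRS24}, we treat both problems at once. We are given positive integer demands $D_1,\dots,D_k$, each between two distinct vertices, and an integer $1\le\tau\le\sum_iD_i$. Let $\cF$ be the convex set of flows with $\val(F)\ge\tau$ and $\val(F_i)\le D_i$ for all $i$. The goal is to find the largest $\lambda$, together with some $F\in\cF$, such that $\lambda F$ is feasible and costs at most the budget $B$. Concurrent flow is the case $\tau=\sum_iD_i$. Non-concurrent flow is the case $\tau=D_1=\dots=D_k=1$.

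All flows computed in this section are stored as weighted walks in emulators.

\subsection{Length-Constrained Flow}

The doubling of requests in the next proof comes from \cite[Section 8.2]{HHLRS24}.

\begin{lemma}\label{lem:scale}
Given real lengths $\ell\ge0$, real capacities $u>0$, caps $c_i\ge0$ and $h,\phi>0$, call a flow \emph{admissible} if $\val(F)\le\phi$ and $\val(F_i)\le c_i$ for all $i$. One can compute an admissible flow $F$ of congestion $q^{O(r)}$ and length at most $S_0h$, where $S_0=2^{O(r^3\log r)}$, such that
\[
\val(F)\ge\val(F^\circ)-\phi/4
\]
for every feasible admissible flow $F^\circ$ of length at most $h$. This takes $Nq^{O(r)}$ work and $q^{O(r)}$ depth.
\end{lemma}

\begin{proof}
Compute $G'$ and $h'$ by Theorem~\ref{thm:emu}, and let $u',\ell'$ be the capacities and lengths of $G'$. Let $M=100\max\{N,|E(G')|\}$ and $\theta=\phi/M$. Commodity $i$ holds $\lfloor c_i/\theta\rfloor$ requests, and starts out \emph{active} if this number is positive.

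In iteration $p=0,1,\dots$, each active commodity submits $2^p$ new requests, or all it has left if that is fewer. We apply Theorem~\ref{thm:route} to them in $G'$, with lengths $\ell'$, capacities $q^3u'/\theta$, size bound $4M$, length bound $2h'$ and $\Lambda=q$. A commodity becomes inactive when one of its requests is separated, or when it has none left. We stop when no commodity is active, or when $M$ requests have been routed in total, in which case we keep exactly $M$. The flow $F$ sends $\theta$ along each walk.

The size bound is valid by induction. Iteration $0$ has at most $k$ requests. A commodity that stays active after iteration $p$ submitted $2^p$ requests, all of them routed or lost. So the next iteration has at most $2(M+4M/q)\le4M$ requests. In particular there are $I=O(\log N)$ iterations. The bounds on congestion, length, work and depth now follow from Theorems~\ref{thm:route} and~\ref{thm:emu}.

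If $M$ requests were routed, then $\val(F)=\phi$ and we are done. Otherwise, let $F'$ be the forward image of $F^\circ$ in $G'$. If a commodity had a separated request, then the lengths of that iteration add more than $h'$ to each of its paths in $F'$. As $F'$ is feasible, its value on all such commodities is at most
\[
\frac1{h'}\cdot I\cdot\frac{\theta}{q^3}\cdot q^2\cdot2h'\cdot4M=\frac{8I\phi}{q}\le\frac{\phi}{20}.
\]
Every other commodity $i$ had all its $\lfloor c_i/\theta\rfloor$ requests routed or lost, and $\val(F'_i)\le c_i$. At most $4IM/q\le M/20$ requests are lost in total, and $k\theta\le\phi/100$. Hence $\val(F)\ge\val(F')-\phi/10-\phi/100\ge\val(F^\circ)-\phi/4$.
\end{proof}

\subsection{Oracle for Flow Boosting}

\begin{lemma}\label{lem:oracle}
Given real lengths $\ell\ge0$ and real capacities $u>0$, one can compute a flow $F$ of congestion at most $\kappa=q^{O(r)}$ with the following property. If some feasible $F^*\in\cF$ has total length at most $2$, then $F\in\cF$ and $F$ has total length at most $S=36S_0$. This takes $Nq^{O(r)}$ work and $q^{O(r)}$ depth.
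\end{lemma}

\begin{proof}
Start with $F=0$. For $j=0,1,\dots,J-1$, where $J=\lceil\log(36\tau)\rceil$, let $h_j=2^j/\tau$ and let $R_j=\tau-\val(F)$. If $R_j>0$, add to $F$ the flow of Lemma~\ref{lem:scale} with $h=h_j$, $\phi=R_j$ and $c_i=D_i-\val(F_i)$. Let $R_J$ be the final value of $\tau-\val(F)$.

Let $V_j$ be the value of $F^*$ on paths longer than $h_j$. A path $P$ counts towards $V_j$ only if $h_j<\ell(P)$, and these $h_j$ sum to at most $2\ell(P)$. So $\sum_jh_jV_j\le4$.

At step $j$, remove the long paths from $F^*$, then remove up to $\val(F_i)$ from each commodity $i$, and scale down to value $R_j$ if necessary. What remains is feasible and admissible, and has value at least $R_j-V_j$. Therefore $R_{j+1}\le V_j+R_j/4$, that is,
\[
h_{j+1}R_{j+1}\le2h_jV_j+\tfrac12h_jR_j .
\]
Summing over $j$ and using $h_0R_0=1$ gives $\sum_{j\le J}h_jR_j\le18$. So $F$ has total length at most $18S_0$, and $R_J\le18/h_J\le1/2$.

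Finally, rescale each commodity $i$ to value $\min\{2\val(F_i),D_i\}$. This at most doubles the congestion and the total length. To see that the value reaches $\tau$, let $A$ be the set of commodities that are now at their demand, and let $z=\tau-\sum_{i\in A}D_i$. If $z\le0$, we are done. Otherwise $z\ge1$, since $z$ is an integer. The other commodities then had value at least $z-1/2\ge z/2$ before they were doubled.
\end{proof}

\subsection{Flow Boosting}

\begin{lemma}\label{lem:boost}
Suppose that $B>0$ and that some feasible $F^*\in\cF$ has cost at most $B$. Then the average of $I=\lceil\kappa\log N\rceil$ suitable outputs of Lemma~\ref{lem:oracle} lies in $\cF$, has congestion at most $3S$, and has cost at most $SB$.
\end{lemma}

\begin{proof}
Start with weights $w(e)=1$, and let $W$ denote their current sum. In each of $I$ rounds, call Lemma~\ref{lem:oracle} with the lengths
\[
\ell(e)=\frac{w(e)}{W\,u(e)}+\frac{b(e)}{B}.
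\]
Given its output $F$, multiply each $w(e)$ by $1+F(e)/(\kappa u(e))$.

The flow $F^*$ has total length at most $2$, so $F\in\cF$ has total length at most $S$. Hence $F$ costs at most $SB$, and $W$ grows by a factor of at most $1+S/\kappa\le2^{2S/\kappa}$. Let $\bar F\in\cF$ be the average of the outputs. Since $1+z\ge2^z$ on $[0,1]$, at the end we have
\[
\frac{I\,\bar F(e)}{\kappa\,u(e)}\le\log w(e)\le\log W\le\log N+\frac{2SI}{\kappa}.
\]
Thus $\bar F(e)/u(e)\le1+2S\le3S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $B=0$, delete the edges of positive cost and set $B=1$; no step above needs connectivity. The optimum $\lambda^*$ is either $0$ or lies between $N^{-O(1)}$ and $N^{O(1)}$. For each power of two $\lambda$ in this range, run the procedure of Lemma~\ref{lem:boost} with capacities $u/\lambda$ and budget $B/\lambda$. Discard the result if it is not in $\cF$. Otherwise, compute its loads and find the largest multiple of it that respects $u$ and $B$. Return the result with the largest multiplier, or the zero flow if none is left.

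If $\lambda^*>0$, some guess satisfies $\lambda^*/2<\lambda\le\lambda^*$. By Lemma~\ref{lem:boost}, its multiplier is at least $\lambda/(3S)\ge2^{-O(r^3\log r)}\lambda^*$.

In total we make $q^{O(r)}$ calls to Lemma~\ref{lem:scale}, and $q^{O(r)}=N^{O(1/r)}$. This gives the work and depth. The output consists of $Nq^{O(r)}$ weighted walks in $q^{O(r)}$ emulators, each walk labeled by its commodity. To answer a query, add up the walks of the chosen commodities on the directed edges of each emulator. Then translate these edge flows to $G$ by Theorem~\ref{thm:emu}, and sum the results. This takes the same work and depth.
\end{proof}

\begin{thebibliography}{HHLRS24}

\bibitem[BHHT25]{BHHT25} G.~Bodwin, B.~Haeupler, D.~E. Hershkowitz and Z.~Tan. Simple length-constrained expander decompositions. arXiv:2510.10227, 2025.

\bibitem[BPS20]{BPS20} A.~Bernstein, M.~Probst Gutenberg and T.~Saranurak. Deterministic decremental reachability, SCC, and shortest paths via directed expanders and congestion balancing. In \emph{FOCS}, 2020.

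\bibitem[Chu23]{Chu23} J.~Chuzhoy. A distanced matching game, decremental APSP in expanders, and faster deterministic algorithms for graph cut problems. In \emph{SODA}, 2023. arXiv:2211.10556.

\bibitem[CS20]{CS20} Y.-J. Chang and T.~Saranurak. Deterministic distributed expander decomposition and routing with applications in distributed derandomization. In \emph{FOCS}, 2020. arXiv:2007.14898.

\bibitem[Din70]{Din70} E.~A. Dinic. Algorithm for solution of a problem of maximum flow in networks with power estimation. \emph{Soviet Mathematics Doklady} 11, 1970.

\bibitem[GK07]{GK07} N.~Garg and J.~K\"onemann. Faster and simpler algorithms for multicommodity flow and other fractional packing problems. \emph{SIAM Journal on Computing} 37, 2007.

\bibitem[GKS17]{GKS17} M.~Ghaffari, F.~Kuhn and H.-H. Su. Distributed MST and routing in almost mixing time. In \emph{PODC}, 2017.

\bibitem[GPV93]{GPV93} A.~V. Goldberg, S.~A. Plotkin and P.~M. Vaidya. Sublinear-time parallel algorithms for matching and related problems. \emph{Journal of Algorithms} 14, 1993.

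\bibitem[HHG22]{HHG22} B.~Haeupler, J.~H\"ubotter and M.~Ghaffari. A cut-matching game for constant-hop expanders. arXiv:2211.11726, 2022.

\bibitem[HHLRS24]{HHLRS24} B.~Haeupler, D.~E. Hershkowitz, J.~Li, A.~Roeyskoe and T.~Saranurak. Low-step multi-commodity flow emulators. In \emph{STOC}, 2024. Numbering refers to the arXiv version of June 2024.

\bibitem[HHS23]{HHS23} B.~Haeupler, D.~E. Hershkowitz and T.~Saranurak. Maximum length-constrained flows and disjoint paths: distributed, deterministic, and fast. In \emph{STOC}, 2023.

\bibitem[HHT23]{HHT23} B.~Haeupler, D.~E. Hershkowitz and Z.~Tan. Parallel greedy spanners. arXiv preprint, 2023.

\bibitem[HHT24]{HHT24} B.~Haeupler, D.~E. Hershkowitz and Z.~Tan. New structures and algorithms for length-constrained expander decompositions. In \emph{FOCS}, 2024. arXiv:2404.13446.

\bibitem[HJLSW25]{HJLSW25} B.~Haeupler, Y.~Jiang, Y.~Long, T.~Saranurak and S.~Wang. Parallel $(1+\epsilon)$-approximate multi-commodity mincost flow in almost optimal depth and work. arXiv:2510.20456, 2025.

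\bibitem[LR99]{LR99} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{Journal of the ACM} 46, 1999.

\bibitem[RG20]{RG20} V.~Rozho\v{n} and M.~Ghaffari. Polylogarithmic-time deterministic network decomposition and distributed derandomization. In \emph{STOC}, 2020.

\bibitem[VB81]{VB81} L.~G. Valiant and G.~J. Brebner. Universal schemes for parallel communication. In \emph{STOC}, 1981.

\end{thebibliography}

\end{document}
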